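# Hereditarily indecomposable spaces all of whose subspaces have a prescribed quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every separable Banach space $E$ not containing $\ell_1$, we construct a hereditarily indecomposable (HI) space $X$ such that every infinite-dimensional closed subspace of $X$ has $E$ as a quotient. If $E$ is reflexive, $X$ can be taken reflexive. In particular, there is a reflexive HI space no subspace of which has an HI dual. This answers a question of Argyros.

## 1. Known results and the new theorem

Spaces are real, and *subspace* means infinite-dimensional closed subspace. A space is HI if none of its subspaces is the topological direct sum of two subspaces. It is QHI if all its infinite-dimensional quotients are HI.

Ferenczi [F1] proved that the Gowers–Maurey space $X_{GM}$ is QHI. He also constructed a reflexive HI space whose dual is not HI, and which is therefore not QHI. This example has since been strengthened as follows.

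* Argyros and Felouzis [AF] showed that $\ell_p$, $1<p<\infty$, is a quotient of a reflexive HI space.
* Argyros and Tolias [AT1] showed that every separable space not containing $\ell_1$ is a quotient of a separable HI space. In [AT2] they constructed a reflexive HI space whose dual is saturated with unconditional basic sequences.
* Argyros and Raikoftsalis [AR] showed that every separable reflexive space is a quotient of a reflexive HI space.

These theorems concern the quotients or the dual of the whole space, and their conclusions need not pass to subspaces. Ferenczi's example, for instance, is saturated with QHI subspaces. Argyros asked whether there is a reflexive HI space **no subspace of which** has an HI dual; see [F2, §1.1]. I know of no earlier answer. The hereditary James tree constructions of [G1, AAT] do control the duals of all subspaces, but they are not reflexive.

We prove that the quotient theorems of [AT1] and [AR] hold hereditarily.

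**Theorem A.** *Let $E$ be a separable Banach space not containing $\ell_1$. There are an HI space $X$ with a basis and a constant $C$ with the following property. For every subspace $Y$ of $X$ there is an operator $T:X\to E$ with $\|T\|\le1$ and $B_E\subset C\,T(B_Y)$. In particular, every subspace of $X$ has a quotient isomorphic to $E$. If $E$ is reflexive, $X$ can be taken reflexive.*

Both hypotheses are necessary: a space with a quotient containing $\ell_1$ contains $\ell_1$, and quotients of reflexive spaces are reflexive.

**Corollary.**

1. *There is a reflexive HI space $X$ such that $Y^*$ contains $\ell_2$ for every subspace $Y$ of $X$. No subspace of $X$ has an HI dual, and no subspace is QHI.*
2. *For every separable reflexive space $F$ there is an infinite-dimensional separable reflexive space all of whose infinite-dimensional quotients are indecomposable and contain a copy of $F$.*
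3. *There is a separable reflexive HI space each subspace of which maps onto every separable superreflexive space.*

The main work is the following statement, which does not mention indecomposability.

**Theorem B.** *Let $E$ be infinite-dimensional, and assume one of the following:*

* **(N)** *$E$ is separable and does not contain $\ell_1$;*
* **(R)** *$E$ is reflexive and has a normalized bimonotone basis $(d_i)$.*

*Then there is a space $X_0$ with a basis, not containing $\ell_1$, and reflexive in case (R), with this property: for every subspace $Y$ of $X_0$ there is $T:X_0\to E$ with $\|T\|\le 1$ and $B_E\subset 2000\,T(B_Y)$.*

**Method and credit.** We build a family of operators into $E$ into the recursive definition of the norm, so that one of them can be adapted to any given subspace. A constraint on the norming functionals, called thinness below, ensures that a net of the sphere of $E$ has bounded lifts in that subspace. Lemma 4 shows that the constraint still leaves enough functionals for lower estimates.

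Several ingredients are borrowed. The coding comes from [MR, GM], the tree representation of a unit ball from [AF, AR], and the use of transfinite families from [AT1]. The $\ell_2$-sums over segments come from James's tree space and [G1, AD]. Saturation under constraints originates in [OS1], with increasing weights in [AM]. Tree constraints on weights, handled by splitting measures, appear in [AGM].

## 2. Preliminaries and reduction to Theorem B

Besides standard basis theory and Rosenthal's $\ell_1$ theorem, we use the following results.

* **Gowers–Maurey [GM].** $X_{GM}$ is separable and reflexive, and contains no unconditional basic sequence.
* **Gowers [G2].** Every infinite-dimensional Banach space contains an unconditional basic sequence or an HI subspace.
* **Odell [O].** In a quotient of a space with a shrinking unconditional basis, every normalized weakly null sequence has an unconditional subsequence.
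* **Zippin [Z].** Every separable reflexive space embeds in a reflexive space with a basis.

*Proof of Theorem A from Theorem B.* The space $E\oplus X_{GM}$ satisfies (N). If $E$ is reflexive, Zippin's theorem applied to $(E\oplus X_{GM})^*$ shows that $E\oplus X_{GM}$ is isomorphic to a quotient of a space satisfying (R). In either case, Theorem B gives a space $X_0$ not containing $\ell_1$, reflexive if $E$ is, whose subspaces all map onto $E\oplus X_{GM}$. The maps are defined on $X_0$ and have uniform constants.

An unconditional basic sequence in $X_0$ would be shrinking, by James's theorem. Its closed span would map onto $X_{GM}$, contradicting Odell's theorem. By Gowers's dichotomy, $X_0$ has an HI subspace $X$, which we may take to have a basis. Restrict the operators to $X$ and project onto $E$. ∎

*Proof of the Corollary.* For (1), take $E=\ell_2$.

For (2), take $E=F^*$ and consider $X^*$. Its infinite-dimensional quotients are the spaces $Y^*$ with $Y$ a subspace of $X$. Each contains $F$, and each is indecomposable because $Y$ is reflexive and indecomposable.

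For (3), take $E=U^*$, where $U$ is the separable reflexive space of [OS2] that contains every separable superreflexive space. ∎

### Families of finite sets

Let $\mathbb N=\{1,2,\dots\}$. For $A\subset\mathbb N$ and a function $x$ on $\mathbb N$, write $Ax=1_Ax$. For $x\in c_{00}$, $\operatorname{ran}x$ is the smallest interval containing $\operatorname{supp}x$.

A hereditary family of finite subsets of $\mathbb N$ is *compact* if no infinite set has all its finite subsets in the family. It is *regular* if it is compact, contains all singletons, and is spreading, that is, closed under moving elements to the right. For regular $\mathcal A,\mathcal B$, the family
$$\mathcal A[\mathcal B]=\Big\{\bigcup_i F_i:\ F_1<\dots<F_n,\ F_i\in\mathcal B,\ \{\min F_i\}_i\in\mathcal A\Big\}$$
is regular and contains both $\mathcal A$ and $\mathcal B$. The Schreier families $\mathcal S_\xi$, $\xi<\omega_1$, are regular, and their ranks as trees are unbounded in $\omega_1$ [AA]. Recall that $\mathcal S_1=\{F:|F|\le\min F\}$.

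**Pták's lemma [P]** says that for a compact hereditary family $\mathcal A$ and $\varepsilon>0$, every infinite set carries a finitely supported probability that gives mass less than $\varepsilon$ to each member of $\mathcal A$.

**Lemma 1.** *Let $(\mathcal B_z)_{z\in\Omega}$ be compact hereditary families indexed by a standard Borel space. Suppose that $\{z:F\in\mathcal B_z\}$ is Borel for each finite $F$. Then some regular family containing $\mathcal S_1$ is contained in no $\mathcal B_z$.*

*Proof.* Under end extension, the $\mathcal B_z$ form an analytic set of well-founded trees. By the boundedness theorem [K, §31], their ranks have a countable bound. Take $\mathcal S_1\cup\mathcal S_\xi$ with $\xi$ large. ∎

**Lemma 2.** *For every regular $\mathcal M$ and $\varepsilon>0$ there is a regular $\mathcal A$ with this property. For all integers $r_1<r_2<\cdots$ in $\mathbb N$ there is a probability $(a_l)$, whose support belongs to $\mathcal A$, such that $\sum_{l\in H}a_l<\varepsilon$ whenever $\{r_l:l\in H\}\in\mathcal M$.*

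*Proof.* The finite sets carrying no such probability form a hereditary family, which is compact by Pták's lemma. Whether a given set belongs to it depends on finitely many $r_l$. Apply Lemma 1. ∎

From now on, $E$ is as in Theorem B, and one of the two cases is fixed. A **combination** is a finite sum $\sum b_lx_l$ with $\sum|b_l|=1$. **In case (R) we also require $b_l\ge0$.**

## 3. The tree of weights

### 3.1 Representing the sphere of $E$

We choose unit vectors $(u_n)_{n\ge0}$ in $E$ and a set $\Lambda$ of finitely supported sequences $(a(n))_{n\geq0}$ in $[-1,1]$ such that
$$\text{every unit vector of $E$ is within $1/2$ of }\sum_n a(n)u_n\text{ for some }a\in\Lambda. \tag{1}$$

In case (N), let $(u_n)$ be dense in the unit sphere, and let $\Lambda=\{\delta_n:n\ge0\}$.

In case (R), let $\Gamma$ be the set of nonempty finite sequences $t=(t_1,\dots,t_s)$ with $t_i\in2^{-i-2}\mathbb Z$ and $\|\sum t_id_i\|\le1$. It is closed under nonempty initial segments and has finitely many members of each length. Enumerate it as $t^0,t^1,\dots$ in order of nondecreasing length. If $t^n=(t_1,\dots,t_s)$, put $u_n=d_s$ and $c_n=t_s$. Let $\Lambda=\{a_t:t\in\Gamma\}$, where $a_t(n)=c_n$ if $t^n$ is an initial segment of $t$ (possibly $t$ itself), and $a_t(n)=0$ otherwise. Then $\sum a_t(n)u_n=\sum t_id_i$. To obtain (1), truncate a unit vector with error below $1/8$, multiply by $3/4$, and round the coordinates with total error at most $1/8$.

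### 3.2 Weights and patterns

Fix a countable $1$-norming set $Z\subset B_{E^*}$ that is closed under multiplication by rationals in $[-1,1]$ and contains, for each $n$, some $z$ with $z(u_n)=1$. Let $\mathbb F$ be a countable subfield of $\mathbb R$ containing all the numbers $z(u_n)$, $z\in Z$. Let $\mathcal Q$ be the countable set of $\mathbb F$-valued elements of $c_{00}$, regarded as functionals on $c_{00}$.

Identify the finite sequences of elements of $\mathcal Q$, including the empty one, bijectively with $\mathbb N$. Do this so that $h\sqsubset k$ implies $h<k$, where $\sqsubset$ means "is a proper initial segment of". Integers viewed in this way are called *weights*. The root of this tree is $1$.

Let $\operatorname{lh}k$ be the length of $k$, and put $u(k)=u_{\operatorname{lh}k}$. If $h\sqsubset k$, let $q(h,k)\in\mathcal Q$ be the entry of $k$ that follows $h$. A family $(q_k)_{k\in A}$ in $\mathcal Q$ is *coherent* if $q_h=q(h,k)$ whenever $h,k\in A$ and $h\sqsubset k$.

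A set is *convex* for a partial order if it contains everything lying between two of its elements. A *segment* is a finite $\sqsubset$-convex $\sqsubset$-chain. For finite $A\subset\mathbb N$ and $z\in Z$, put $z_A(k)=1_A(k)\,z(u(k))$.

**Case (N).** A *piece* is a segment. Let $\Phi$ consist of the finite sums $\sum\lambda_i(z_i)_{A_i}$, where $z_i\in Z$, $\lambda_i\in\mathbb Q$, $\sum\lambda_i^2\le1$, and the $A_i$ are pairwise incomparable segments. This means that elements of different $A_i$ are incomparable.

**Case (R).** Put $t(k)=t^{\operatorname{lh}k}$ and $c(k)=c_{\operatorname{lh}k}$. Write $h\prec k$ if $h\sqsubset k$ and $t(h)\sqsubset t(k)$. A *piece* is a finite $\sqsubset$-chain that is $\prec$-convex. Let $\Phi=\{z_A:z\in Z,\ A\text{ a piece}\}$.

In both cases segments are pieces. The elements of $\Phi$ take values in $\mathbb F\cap[-1,1]$, and every $\delta_k$ belongs to $\Phi$. The set $\Phi$ is closed under multiplication by rationals in $[-1,1]$, under restriction to intervals of $\mathbb N$, and under restriction to sets closed under initial segments.

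A *pattern* is a pair $(\varphi,q)$ with $\varphi\in\Phi$ and $q$ coherent on $\operatorname{supp}\varphi$. For an *array* $v:\mathbb N\times\mathcal Q\to\mathbb R$, put
$$\|v\|_\Phi=\sup_{(\varphi,q)}\Big|\sum_k\varphi(k)v(k,q_k)\Big|,\qquad Q_{A,q}v=\sum_{k\in A}v(k,q_k)u(k),$$
where, in the second formula, $A$ is a piece and $q$ is coherent on $A$. Then
$$\|v\|_\Phi=\sup\|Q_{A,q}v\|\ \text{ in case (R)},\qquad \|v\|_\Phi=\sup\Big(\sum_i\|Q_{A_i,q^i}v\|^2\Big)^{1/2}\ \text{ in case (N)}, \tag{2}$$
with the last supremum taken over pairwise incomparable segments. The inequalities $\ge$ hold because $Z$ is norming. For $\le$, shorten each piece $A$ of a pattern so that $\max A\in\operatorname{supp}\varphi$, and extend $q$ to $A$ by $q_h=q(h,\max A)$.

### 3.3 Small combinations of arrays

**Lemma 3.** *There is a regular family $\mathcal N\supset\mathcal S_1$ with the following property. Let $S_1<S_2<\cdots$ be nonempty finite intervals, let $v_l$ be arrays supported on $S_l\times\mathcal Q$ with $\|v_l\|_\Phi\le1$, and let $\varepsilon>0$. Then some combination satisfies*
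$$\operatorname{supp}b\in\mathcal N,\qquad \max|b_l|<\varepsilon,\qquad \Big\|\sum b_lv_l\Big\|_\Phi<\varepsilon .$$

*Proof.* It suffices to show that every such sequence has combinations of arbitrarily small norm. Indeed, averaging many successive ones then makes the coefficients small too, and this can be done inside any subsequence. So the finite sets supporting no combination with the last two properties form a compact hereditary family. This family depends in a Borel way on $((S_l),(v_l),\varepsilon)$: the arrays lie in $[-1,1]^{\mathbb N\times\mathcal Q}$, the norm $\|\cdot\|_\Phi$ is a countable supremum of continuous functions, and rational coefficients suffice. Lemma 1 then gives $\mathcal N$.

*Case (R).* Let $\mathcal F$ consist of the finite sets $F$ for which there are a piece $A$, a coherent $q$ and $z\in B_{E^*}$ with $|z(Q_{A,q}v_l)|\ge\varepsilon$ for all $l\in F$.

Suppose that all finite subsets of an infinite set $L$ belong to $\mathcal F$. Choose witnesses $(A^r,q^r,z^r)$ for the first $r$ elements of $L$. Along a subsequence, $z^r\to z$ weak\*, $A^r\to A$ pointwise, and $Q_{A^r,q^r}v_l\to y_l$ in norm for each $l$. The last convergence is possible because, for fixed $l$, these vectors lie in a finite-dimensional ball. Thus
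$$\|y_l\|\le1,\qquad |z(y_l)|\ge\varepsilon\quad(l\in L),\qquad y_l\in\operatorname{span}\{u(k):k\in A\cap S_l\}.$$
The chain $A$ has at most one node of each length, and each $d_i$ equals $u_n$ for only finitely many $n$. Hence $y_l\to0$ coordinatewise, and therefore weakly, since $E$ is reflexive. This is a contradiction.

So $\mathcal F$ is compact. Pták's lemma and (2) give a convex combination of norm at most $2\varepsilon$.

*Case (N).* Put $\|v\|_{\rm seg}=\sup\|Q_{A,q}v\|$, the supremum being over single segments. We first find a combination with $\|\cdot\|_{\rm seg}\le7\varepsilon$.

An *$l$-stem* is a $\sqsubset$-minimal element of $S_l$. Call it *heavy* if $\|Q_{A,q}v_l\|>\varepsilon$ for some segment $A\subset S_l$ starting at or above it and some coherent $q$. By (2), there are at most $r=\lceil\varepsilon^{-2}\rceil$ heavy $l$-stems. Choose $k_{l,1},\dots,k_{l,r}\in S_l$ including all of them. Give $E^r$ the maximum norm, and for $l<l'$ put
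$$y_{l,l'}=\Big(\sum_{h\sqsubset k_{l',i}}v_l\big(h,q(h,k_{l',i})\big)u(h)\Big)_{i\le r}\in B_{E^r}.$$
For fixed $l$, these vectors lie in a finite-dimensional space. After passing to a subsequence, there are $y_l\in B_{E^r}$ with $\|y_{l,l'}-y_l\|\le\varepsilon$ for all $l<l'$.

By Rosenthal's theorem, $E^r$ does not contain $\ell_1$. Hence every tail of $(y_l)$ has a combination of norm below $\varepsilon$. Average at least $1/\varepsilon$ successive such combinations. The resulting coefficients satisfy $|b_l|\le\varepsilon$, and $\|\sum_{l\in J}b_ly_l\|\le3\varepsilon$ for every interval $J$.

Let $A$ be a segment and let $q$ be coherent on $A$. If $\|Q_{A,q}v_l\|\le\varepsilon$ for every $l$, there is nothing to prove. Otherwise, let $l_2$ be the last index with $\|Q_{A,q}v_{l_2}\|>\varepsilon$, and let $l_1$ be the first index with $A\cap S_{l_1}\ne\emptyset$. The segment $A\cap S_{l_2}$ starts at or above a heavy stem $k=k_{l_2,i}$. For $l_1<l<l_2$ we have $A\cap S_l=\{h\in S_l:h\sqsubset k\}$, and $q_h=q(h,k)$ on this set. So $Q_{A,q}v_l$ is the $i$th coordinate of $y_{l,l_2}$.

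In $Q_{A,q}\sum b_lv_l$, the indices between $l_1$ and $l_2$ therefore contribute at most $4\varepsilon$. The indices $l_1,l_2$ contribute at most $2\varepsilon$, and those after $l_2$ at most $\varepsilon$. This proves the claim.

Now choose successive combinations $v'_1,\dots,v'_M$ and integers $0=N_0<N_1<\dots<N_M$ such that $v'_p$ is supported on $(N_{p-1},N_p]\times\mathcal Q$ and $\|v'_p\|_{\rm seg}\le2^{-p}/(N_{p-1}+1)$. Given pairwise incomparable segments $A_i$, consider the numbers $\|Q_{A_i,q^i}v'_p\|$.

* Those with $\min A_i\in(N_{p-1},N_p]$ have squares summing to at most $M$, and there is at most one of them for each $i$.
* Those with $\min A_i\le N_{p-1}$ sum to at most $1$, since for each $p$ there are at most $N_{p-1}$ such $i$.
* The others vanish.

By (2), $\|M^{-1}\sum v'_p\|_\Phi\le(\sqrt M+1)/M$, which tends to $0$. ∎

### 3.4 Thin families

Let $W$ be the set of all vectors
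$$w=\sum_na(n)\delta_{k_n},$$
where $a\in\Lambda$ and $k_0\sqsubset k_1\sqsubset\cdots$ is a branch with $\operatorname{lh}k_n=n$. For $n\in\mathbb N$, put
$$\nu_n(\varphi,w)=\sup_{J}\Big|\sum_{k\in J}\varphi(k)w(k)\Big|,\qquad \tau_n(w)=\Big\|\sum_{k\ge n}w(k)u(k)\Big\|+2^{-n},$$
where $J$ ranges over the intervals contained in $[n,\infty)$. A finite or infinite family $(\varphi_i)$ in $\Phi$ is **thin** if
$$\sum_i\nu_n(\varphi_i,w)\le\tau_n(w)\qquad\text{for all }n\in\mathbb N,\ w\in W.$$
Thinness is preserved by taking subfamilies, changing signs, and restricting the $\varphi_i$ to intervals.

In case (N), $W=\{\delta_k:k\in\mathbb N\}$, so every disjointly supported family is thin.

In case (R), let $\mathcal C\subset 2^{\mathbb N}$ be the compact set of all $\prec$-chains that are closed under $\prec$-predecessors, including the empty chain. The $\prec$-predecessors of $k$ form a chain, with one element for each nonempty proper initial segment of $t(k)$. Consequently, if $C=\{h_1\prec h_2\prec\cdots\}\in\mathcal C$, then
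$$u(h_i)=d_i,\qquad (c(h_1),\dots,c(h_i))=t(h_i)\in\Gamma. \tag{3}$$
Moreover, $W=\{c1_C:C\in\mathcal C\text{ finite and nonempty}\}$. If $A$ is a piece and $J\subset[n,\infty)$ is an interval, then $A\cap J\cap C$ consists of consecutive elements of $C\cap[n,\infty)$. Bimonotonicity therefore gives $\nu_n(z_A,w)\le\tau_n(w)$.

Thus, in both cases, **one-element families are thin, and $\tau_n(w)\le3/2$.**

**Lemma 4 (selection).** *Let $S_1<S_2<\cdots$ be finite intervals. For each $l$, let $(\varphi_{l,i})_i$ be a finite thin family with disjoint supports contained in $S_l$, and let $\xi_l:\mathbb N\to\mathbb R$ satisfy $s_l:=\sum_i\langle\varphi_{l,i},\xi_l\rangle>0$. Then there are an infinite set $L$ and sets $B_l\subset S_l$, $l\in L$, such that:*

* *each $\varphi'_{l,i}=\frac13B_l\varphi_{l,i}$ belongs to $\Phi$;*
* *the whole family $(\varphi'_{l,i})_{l\in L,\,i}$ is thin;*
* *$\sum_i\langle\varphi'_{l,i},\xi_l\rangle\ge s_l/6$ for every $l\in L$.*

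*Proof.* In case (N), take $L=\mathbb N$ and $B_l=S_l$. Assume (R).

For $C\in\mathcal C$, put $\rho_l(C)=\sum_i\nu_1(\varphi_{l,i},c1_C)$. This depends only on $C\cap S_l$, so $\rho_l$ is continuous. Apply thinness with $n=\min S_l$ to the chain $C\cap[1,\max S_l]$. This gives
$$\rho_l(C)\le\Big\|\sum_{h\in C\cap S_l}c(h)u(h)\Big\|+2^{-\min S_l}.$$
By (3) and the bounded completeness of $(d_i)$, the series $\sum_{h\in C}c(h)u(h)$ converges. Hence $(\rho_l)$ is uniformly bounded and tends to $0$ pointwise on $\mathcal C$.

For $k\in S_l$, put $\pi_l(k)=\{h\prec k:h<\min S_l\}\in\mathcal C$, and define
$$\sigma_l(C)=\sum_{k\in S_l,\ \pi_l(k)=C}\ \sum_i\varphi_{l,i}(k)\xi_l(k).$$
Then $\sum_C\sigma_l(C)=s_l$. Let $\mu_l$ be the finitely supported probability on $\mathcal C$ proportional to the positive part of $\sigma_l$. After passing to a subsequence, $\mu_l\to\mu$ weak\*. By dominated convergence, $\int\rho_l\,d\mu\to0$.

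Choose $l_1<l_2<\cdots$ inductively, writing $N_0=0$ and $N_p=\max S_{l_p}$, so that
$$\int\rho_{l_p}\,d\mu<2^{-p-1-N_{p-1}}\quad\text{and}\quad\int\rho_{l_p}\,d\mu_{l_r}<2^{-p-1-N_{p-1}}\quad(p<r).$$
Relabel $l_p$ as $p$. Put
$$\Psi_r=\sum_{p<r}2^{N_{p-1}}\rho_p,\qquad B_r=\{k\in S_r:\ \sigma_r(\pi_r(k))>0,\ \Psi_r(\pi_r(k))\le1\}.$$
Since $\int\Psi_r\,d\mu_r\le1/2$, we have $\mu_r\{\Psi_r\le1\}\ge1/2$. Hence $\sum_i\langle B_r\varphi_{r,i},\xi_r\rangle\ge s_r/2$, which gives the third assertion.

The map $\pi_r$ takes the same value at $\prec$-comparable elements of $S_r$. So $B_r$ is $\prec$-convex, which gives the first assertion. It also follows that, for $C\in\mathcal C$, the set $C\cap B_r$ is either empty or all of $C\cap S_r$.

To prove thinness, fix $w=c1_C\in W$ and $n\in\mathbb N$, and put $\alpha_p=\sum_i\nu_n(B_p\varphi_{p,i},w)$. By the last observation,
$$\alpha_p\le\tau_n(w)\quad\text{and}\quad\alpha_p\le\rho_p(C).$$
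We may assume that some $\alpha_p$ is nonzero. Let $p_0$ and $r$ be the first and last such indices. Then $N_{p_0}\ge n$, and there is some $k\in C\cap B_r$. Since $\pi_r(k)=C\cap[1,\min S_r)$, we have $\Psi_r(C)=\Psi_r(\pi_r(k))\le1$. Therefore
$$\sum_{p_0<p<r}\alpha_p\le2^{-N_{p_0}}\Psi_r(C)\le2^{-n}\le\tau_n(w).$$
Adding the two end terms gives $\sum_p\alpha_p\le3\tau_n(w)$. ∎

## 4. The space $X_0$

Put $m_0=1$, $m_1=16$, and $m_{k+1}=m_k^2$ for $k\ge1$. Then
$$\sum_{k\ge1}\frac1{m_k}<\frac18,\qquad \sum_{k>j}\frac3{m_k}<\frac4{m_j^2}\quad(j\ge1).$$

Let $\mathcal M_0$ be the family of sets with at most one element. Given $\mathcal M_{j-1}$, let $\mathcal A_j$ be the family provided by Lemma 2 for $\mathcal M_{j-1}$ and $\varepsilon=m_j^{-3}$. Put
$$\mathcal P_j=\mathcal A_j[\mathcal N],\qquad \mathcal L_j=\mathcal P_j^{(m_j)},\qquad \mathcal M_j=\mathcal L_j[\mathcal M_{j-1}],$$
where $\mathcal P^{(1)}=\mathcal P$ and $\mathcal P^{(n+1)}=\mathcal P[\mathcal P^{(n)}]$. The families $\mathcal M_j$ increase with $j$.

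A *term* is a functional on $c_{00}$ together with some data, which always include an interval and a *label* in $\Phi$. There are two kinds.

* A *coordinate term* is $\pm e_n^*$, with interval $\{n\}$ and label $0$.
* A *pattern term* is a triple $(I,\varphi,q)$, where $I$ is a nonempty finite interval and $(\varphi,q)$ is a pattern. Its interval is $I$, its label is $\varphi$, and its functional is $I\sum_k\varphi(k)q_k$.

A sequence of terms $(f_i)$, with intervals $I_i$ and labels $\varphi_i$, is *separated* if:

1. $I_1<I_2<\cdots$;
2. for $i<i'$, every element of $\operatorname{supp}\varphi_{i'}$ exceeds every element of $I_i\cup\operatorname{supp}\varphi_i$;
3. $(\varphi_i)$ is thin.

For $k\ge0$, the sequence is *$k$-admissible* if it is finite (possibly empty) and separated, and $\{\min I_i\}_i\in\mathcal M_k$. A single term is $0$-admissible.

We define **active** weights and terms as the smallest classes satisfying these rules.

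* The root and all coordinate terms are active.
* A term $(I,\varphi,q)$ is active if the weight $k^\frown q_k$ is active for every $k\in\operatorname{supp}\varphi$.
* If the weight $k$ is active and $(f_i)$ is a $k$-admissible sequence of active terms, then $k^\frown\big(m_k^{-1}\sum_if_i\big)$ is active.

From now on, all terms are active. There are infinitely many active weights, and they are closed under initial segments. Put
$$G_k=\{g\in\mathcal Q:k^\frown g\text{ is active}\}.$$
If $k$ is active, $G_k$ consists exactly of the functionals $m_k^{-1}\sum f_i$ with $(f_i)$ $k$-admissible. Otherwise $G_k$ is empty. Induction on the construction gives $\|g\|_\infty\le1/m_k$ for $g\in G_k$, and $\|f\|_\infty\le1$ for every term $f$.

Let $X_0$ be the completion of $c_{00}$ under
$$\|x\|=\sup\{|f(x)|:f\text{ a term}\}.$$
We restrict a term to an interval $I'$ by intersecting its interval with $I'$, and discard it if the intersection is empty. This preserves activity and admissibility, as do sign changes. Hence $(e_n)$ is a normalized bimonotone basis of $X_0$, and each $G_k$ is symmetric and closed under restriction to intervals.

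For a pattern term $f$, let $f^{>j}$ be the term obtained by restricting its label to $(j,\infty)$. For a coordinate term, put $f^{>j}=f$. If $(f_i)$ is $k$-admissible, so is $(f_i^{>j})$. Define the seminorms
$$|x|_k=\sup_{g\in G_k}|g(x)|,\qquad |x|_{>j}=\sup_f|f^{>j}(x)|,$$
with $\sup\emptyset=0$. Each $g\in G_k$ is the functional of a term with label $\delta_k$, so both seminorms are at most $\|x\|$. Also $|x|_k\le\|x\|_{\ell_1}/m_k$, and
$$\|x\|\le\sum_{k=1}^j|x|_k+|x|_{>j}. \tag{4}$$

For $x\in c_{00}$, define an array by $v_x(k,g)=g(x)$ if $g\in G_k$, and $v_x(k,g)=0$ otherwise. Then
$$\|v_x\|_\Phi\le\|x\|. \tag{5}$$
To see this, take a pattern $(\varphi,q)$ and put $H=\{k\in\operatorname{supp}\varphi:q_k\in G_k\}$. By coherence, $H$ is closed under initial segments within $\operatorname{supp}\varphi$, so $H\varphi\in\Phi$. For $I\supset\operatorname{supp}x$, the active term $(I,H\varphi,q)$ takes the value $\sum\varphi(k)v_x(k,q_k)$ at $x$.

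## 5. Estimates on block sequences

An *$\mathcal A$-combination* of a block sequence $(x_l)$ is a combination $\sum b_lx_l$ with $\{\min\operatorname{supp}x_l:b_l\ne0\}\in\mathcal A$. For regular $\mathcal A$, this holds whenever $\operatorname{supp}b\in\mathcal A$. An $\mathcal A$-combination of successive $\mathcal B$-combinations is an $\mathcal A[\mathcal B]$-combination.

A *$j$-average* is a convex $\mathcal A_j$-combination $\sum a_lx_l$ such that
$$\sum_{l\in H}a_l\le m_j^{-3}\quad\text{whenever }\{\max\operatorname{supp}x_l:l\in H\}\in\mathcal M_{j-1}.$$
By the choice of $\mathcal A_j$, every block sequence has a $j$-average. Passing to tails gives an infinite sequence of successive $j$-averages.

**Lemma 5.** *Let $z$ be a $j$-average of $(x_l)$, where $\|x_l\|\le B$. Let $k<j$ be zero or active, and let $(f_i)$ be $k$-admissible with $|f_i(x_l)|\le\eta$ for all $i,l$. Then*
$$\Big|\sum_if_i(z)\Big|\le\eta+B/m_j^2 .$$
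*In particular, $|z|_k\le3B/(2m_k)$ for $1\le k<j$.*

*Proof.* Let $H$ be the set of $l$ for which $\operatorname{ran}x_l$ meets at least two of the intervals $I_i$. Each such range contains some $\min I_i$. Hence $\{\max\operatorname{supp}x_l:l\in H\}\in\mathcal M_k\subset\mathcal M_{j-1}$, and $H$ has mass at most $m_j^{-3}$. For $l\in H$, we have $|\sum_if_i(x_l)|\le m_kB$. For $l\notin H$, this quantity is at most $\eta$. The last assertion follows by taking $\eta=B$. ∎

A block sequence $(x_l)$ is **tame** if $\|x_l\|\le1$ for all $l$ and $\limsup_l|x_l|_k\le3/m_k$ for every $k\ge1$. Successive combinations of a tame sequence again form a tame sequence.

**Lemma 6 (upper estimate).** *For every tame sequence and every $j\ge1$, there is an $\mathcal L_j$-combination $z$ of the sequence such that $\|z\|\le7/m_j$ and*
$$\Big|\sum_if_i^{>j}(z)\Big|\le7/m_j^2 \tag{6}$$
*whenever $k<j$ is zero or active and $(f_i)$ is $k$-admissible.*

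*Proof.* We first show that a tame sequence $(x_l)$ with $\|x_l\|\le B\le1$ has a $\mathcal P_j$-combination $z$ that satisfies (6) and $\|z\|\le B/4+5/m_j$.

Choose a subsequence and integers $j=r_0<r_1<\cdots$ such that, with $S_l=(r_{l-1},r_l]$,
$$|x_l|_j\le4/m_j,\qquad \sum_{k>j,\ k\notin S_l}|x_l|_k\le5/m_j^2 .$$
This is done by induction. Given $r_{l-1}$, use tameness to choose $x_l$. Then use $\sum_k|x_l|_k<\infty$ to choose $r_l$.

Let $v_l$ be the restriction of $v_{x_l}$ to $S_l\times\mathcal Q$. By (5), $\|v_l\|_\Phi\le1$. Take coefficients $b_l$ from Lemma 3 with $\varepsilon=1/(3m_j^2)$, and put $z'=\sum b_lx_l$. We claim that
$$|z'|_{>j}\le6/m_j^2 .$$

Coordinate terms give at most $\varepsilon$ on $z'$. Let $f=(I,\varphi,q)$. At most two of the ranges $\operatorname{ran}x_l$ meet $I$ without being contained in it, and these contribute at most $2\varepsilon$ to $f^{>j}(z')$. The indices $l$ with $\operatorname{ran}x_l\subset I$ form an interval $J$, and $S=\bigcup_{l\in J}S_l$ is also an interval. Up to an error of $5/m_j^2$, the sum $\sum_{l\in J}b_lf^{>j}(x_l)$ is the value of the pattern $(S\varphi,q)$ on $\sum b_lv_l$. That value is at most $\varepsilon$ in modulus, which proves the claim.

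Repeating this on tails gives a block sequence of such $\mathcal N$-combinations $z'$. Let $z$ be a $j$-average of them. Lemma 5, applied to $(f_i^{>j})$ with $\eta=6/m_j^2$, gives (6). By (4) and Lemma 5,
$$\|z\|\le\sum_{1\le k<j}\frac{3B}{2m_k}+\frac4{m_j}+\frac6{m_j^2}\le\frac B4+\frac5{m_j}.$$

Successive vectors $z$ obtained in this way form a tame sequence, so the procedure can be iterated. After $m_j$ rounds we have an $\mathcal L_j$-combination that satisfies (6) and has norm at most $4^{-m_j}+20/(3m_j)\le7/m_j$. ∎

**Lemma 7 (lower estimate).** *Let $(x_l)$ be a normalized block sequence. There are $k\ge0$, an infinite set $L$, and functionals $x_l^*$ supported in $\operatorname{ran}x_l$ with $x_l^*(x_l)\ge1/12$ for $l\in L$, such that*
$$m_j^{-1}\sum_{l\in F}\pm x_l^*\in G_j$$
*for all choices of signs, all active $j>k$, and all $F\subset L$ with $\{\min\operatorname{supp}x_l:l\in F\}\in\mathcal L_j$. If $(x_l)$ is tame, we may take $k=0$.*

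*Proof.* We first find $k$, a subsequence, and $k$-admissible sequences $(f_{l,i})_i$ with intervals inside $\operatorname{ran}x_l$, such that:

* $\sum_if_{l,i}(x_l)\ge1/2$;
* all the terms $f_{l,i}$ are of the same kind;
* for every $N$, the labels of the $f_{l,i}$ are supported in $(N,\infty)$ once $l$ is large.

If $(x_l)$ is tame, (4) gives $\liminf_l|x_l|_{>j}\ge5/8$ for every $j$. We can therefore take $k=0$ and use single terms $\pm f^{>j}$, restricted to $\operatorname{ran}x_l$, with $j\to\infty$.

If $(x_l)$ is not tame, there is $k$ such that $|x_l|_k>3/m_k$ for infinitely many $l$. For these $l$, choose a $k$-admissible sequence inside $\operatorname{ran}x_l$ whose sum exceeds $3$ on $x_l$. Delete its first term. The remaining sum exceeds $2$, and the remaining labels are supported beyond $\min\operatorname{supp}x_l$ by condition 2 of separation. Keep the kind of term that contributes more.

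In either case, a further subsequence makes the kind independent of $l$.

If the terms are coordinate terms, the concatenation of the sequences $(f_{l,i})_i$ is already separated. Otherwise, pass to a subsequence so that the labels $\varphi_{l,i}$ are supported in finite intervals $S_l$ with $S_l\cup\operatorname{ran}x_l<S_{l+1}$. For $f_{l,i}=(I,\varphi_{l,i},q)$ and $h\in\operatorname{supp}\varphi_{l,i}$, put $\xi_l(h)=q_h(Ix_l)$. Put $\xi_l=0$ elsewhere. Apply Lemma 4 and replace the labels by $\varphi'_{l,i}$. The new terms are active, their concatenation over $l\in L$ is separated, and $\sum_if_{l,i}(x_l)\ge1/12$.

Put $x_l^*=\sum_if_{l,i}$. For $F$ and $j$ as in the statement, the minima of the intervals of the terms $f_{l,i}$, $l\in F$, form a set in $\mathcal L_j[\mathcal M_k]\subset\mathcal M_j$. So these terms, with any signs, form a $j$-admissible sequence. ∎

**Lemma 8.** *Every block subspace contains a normalized tame sequence.*

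*Proof.* Given $K$, it suffices to find a normalized block vector $x$ in the subspace, supported beyond $K$, with $|x|_h\le3/m_h$ for all $h\le K$.

Take a normalized block sequence in the subspace, supported beyond $K$. Pass to the subsequence given by Lemma 7, and fix an active $j>\max(k,K)$. Every $\mathcal L_j$-combination of this subsequence has norm at least $1/(12m_j)$.

Call this subsequence level $0$, and let level $p+1$ be a sequence of successive $j$-averages of level $p$. Let $B_p$ be the supremum of the norms at level $p$. Since $\mathcal A_j\subset\mathcal P_j$, the vectors at level $m_j$ are $\mathcal L_j$-combinations. Thus $B_0=1$ and $B_{m_j}\ge1/(12m_j)>2^{-m_j}$.

It follows that, for some $p$, a vector $z$ at level $p+1$ has $\|z\|>B_p/2$. By Lemma 5, $x=z/\|z\|$ satisfies $|x|_h\le3/m_h$ for all $h<j$. ∎

**Lemma 9.** *For every block subspace $Y$ and every active $j$, there are $y\in Y\cap c_{00}$ and $g\in G_j$ with*
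$$\operatorname{supp}g\subset\operatorname{ran}y,\qquad g(y)=1,\qquad\|y\|\le84,$$
*and*
$$\Big|\sum_if_i^{>j}(y)\Big|\le84/m_j \tag{7}$$
*whenever $k<j$ is zero or active and $(f_i)$ is $k$-admissible.*

*Proof.* Take a normalized tame sequence in $Y$, and pass to the subsequence given by Lemma 7 with $k=0$. Let $z=\sum b_lx_l$ be given by Lemma 6. Then $g=m_j^{-1}\sum\operatorname{sign}(b_l)x_l^*$ belongs to $G_j$, and $g(z)\ge1/(12m_j)$. Put $y=z/g(z)$. ∎

## 6. Proof of Theorem B

### Absence of $\ell_1$ and reflexivity

Let $(x_l)$ be a normalized block sequence. Choose successive vectors $z_p$ such that $z_p$ is a $p$-average of $(x_l)$. By Lemma 5, $(z_p)$ is tame. By Lemma 6, $(x_l)$ therefore has combinations of arbitrarily small norm. So no normalized block sequence is equivalent to the unit vector basis of $\ell_1$, and $X_0$ does not contain $\ell_1$.

In case (R) these combinations are convex, and they exist in every subsequence. Hence normalized block sequences are weakly null, and the basis is shrinking.

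Suppose that the basis is not boundedly complete. Then there is a block sequence $(x_l)$ with $\|x_l\|\ge\delta>0$ and bounded partial sums. Apply Lemma 7 to $(x_l/\|x_l\|)$ and fix an active $j>k$. Since $\mathcal S_1\subset\mathcal L_j$, the sets $F$ allowed in that lemma can be arbitrarily large. But
$$\Big\|\sum_{l\le\max F}x_l\Big\|\ge\frac{\delta|F|}{12m_j},$$
which is a contradiction. By James's theorem, $X_0$ is reflexive in case (R).

### The operator associated with a block subspace

Let $Y$ be a block subspace, and let $k_0$ be the root. Given the active weight $k_n$, apply Lemma 9 with $j=k_n$ in a tail of $Y$. This gives a pair $(y_n,g_n)$ with $y_n$ supported after the previous vectors. Put $k_{n+1}=k_n{}^\frown g_n$, which is active. Define
$$Tx=\sum_{n\ge0}g_n(x)u_n\qquad(x\in c_{00}).$$
The sum is finite. For large $N$, it equals $Q_{A,q}v_x$ with $A=\{k_0,\dots,k_N\}$ and $q_{k_n}=g_n$. By (2) and (5), $T$ extends to an operator $X_0\to E$ of norm at most $1$. Moreover, $Ty_n=u_n$.

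**Lemma 10 (bounded lifts).** *For every $a\in\Lambda$, we have $\|\sum_na(n)y_n\|\le450$.*

*Proof.* Put $w=\sum a(n)\delta_{k_n}\in W$ and $y^{(r)}=\sum_{n:\,k_n>r}a(n)y_n$. Let
$$\Theta=\sup\Big|\sum_if_i(y^{(r)})\Big|,$$
where the supremum is over all $r\ge k\ge0$ with $k$ zero or active, and all $k$-admissible $(f_i)$. It is finite because $\|\sum f_i\|_\infty\le1$ and $a$ has finite support. Taking $r=k=0$ shows that $\|\sum a(n)y_n\|\le\Theta$.

Fix such $r$, $k$ and $(f_i)$. Write the pattern terms as $f_i=(I_i,\varphi_i,q^i)$. For each $n$ with $k_n>r$, evaluate $f_i$ on $y_n$ using the decomposition
$$f_i=f_i^{>k_n}+\sum_{h<k_n}\varphi_i(h)\,I_iq^i_h+\varphi_i(k_n)\,I_iq^i_{k_n}.$$
For coordinate terms only the first part is present. We bound the contributions of the three parts to $\sum_if_i(y^{(r)})$.

*Higher weights.* Since $k\le r<k_n$, (7) bounds their total by $\sum_n|a(n)|\,84/m_{k_n}\le11$.

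*Lower weights.* Their total is
$$\sum_i\ \sum_{h\in\operatorname{supp}\varphi_i}\varphi_i(h)\,(I_iq_h^i)\big(y^{(\max(r,h))}\big).$$
Here $I_iq_h^i\in G_h$. By the definition of $\Theta$, the corresponding summand is at most $\Theta/m_h$ in modulus. The labels have disjoint supports, so each $h$ occurs at most once. The total is therefore at most $\Theta/8$.

*Equal weights.* Fix $i$ such that $\operatorname{supp}\varphi_i$ contains some $k_n$, and let $n^*$ be the largest such $n$. The contribution of $f_i$ is
$$\sum_{n\le n^*,\ k_n>r}w(k_n)\,\varphi_i(k_n)\,(I_iq^i_{k_n})(y_n).$$
If $n<n^*$ and $\varphi_i(k_n)\ne0$, coherence gives $q^i_{k_n}=q(k_n,k_{n^*})=g_n$.

The indices $n<n^*$ with $k_n>r$ and $\operatorname{ran}y_n\subset I_i$ form an interval. Since $g_n(y_n)=1$, they contribute $\sum_{h\in J}w(h)\varphi_i(h)$ for an interval $J$ of weights. This is at most $\nu_1(\varphi_i,w)$ in modulus.

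At most three other summands are nonzero: the one with $n=n^*$, and two for which $I_i$ cuts $\operatorname{ran}y_n$. Each is at most $84\,\nu_1(\varphi_i,w)$ in modulus. Summing over $i$ and using thinness, the equal weights contribute at most
$$253\sum_i\nu_1(\varphi_i,w)\le253\,\tau_1(w)<380 .$$

Altogether $\Theta\le391+\Theta/8$, so $\Theta\le450$. ∎

By (1) and Lemma 10, for every unit vector $e\in E$ there is $y\in Y$ with $\|y\|\le450$ and $\|Ty-e\|\le1/2$.

### Arbitrary subspaces

Let $Y'$ be any subspace of $X_0$. The gliding hump argument gives a block subspace $Y$ and an operator $U:Y\to Y'$ with $\|Uy-y\|\le\|y\|/1800$ for all $y\in Y$. Let $T$ be the operator associated with $Y$.

For a unit vector $e\in E$ and $y$ as above, we have $\|Uy\|\le451$ and $\|TUy-e\|\le3/4$. Applying this repeatedly to the error and summing a geometric series gives $y'\in Y'$ with $Ty'=e$ and $\|y'\|\le4\cdot451<2000$. This proves Theorem B, and hence Theorem A and the Corollary. ∎
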